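# Bend-proof periodically twisted tubes: when twisting defeats bending

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet Laplacian in a tube twisted at a constant rate about a curve. Without twisting, every bend lowers the bottom of the spectrum. We show that a periodic twist can reverse this completely. For every twist rate and every $a<1$ we construct a cross-section such that no curve with curvature at most $a$ times the local self-overlap limit produces spectrum below the threshold. Every such curve other than a line produces a Hardy inequality instead. The curvature is only assumed measurable, and the twist may also be sped up. Conversely, for an arbitrary cross-section, every sufficiently gentle bend creates an eigenvalue unless an explicit dimensionless twisting energy lies in $[\frac{3-\sqrt5}{4},\frac{3+\sqrt5}{4}]$. For our cross-sections we determine the asymptotically sharp window of stability under mild bends, which is $(\frac14,\frac12)$.

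## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be the tube obtained by carrying a bounded domain $\omega\subset\mathbb R^2$ along a curve while rotating it at a rate $\beta$. Let $H$ be the Dirichlet Laplacian in $\Omega$. For a straight line the spectrum is a half-line $[\mathcal E_1,\infty)$. We ask whether bending the line creates spectrum below $\mathcal E_1$.

For $\beta=0$ it always does, whatever the cross-section and the curve [GJ, DE, CDFK]. In thin tubes this is expressed by the attractive potential $-\kappa^2/4$, where $\kappa$ is the curvature. A local twist yields a Hardy inequality, which protects the threshold against bends that are small compared with that twist [EKK, K]. The weak-coupling balance was computed in [G]. With mixed boundary conditions bending can be repulsive, depending on its direction [FK, BE].

For $\beta\neq0$ the straight tube satisfies no Hardy inequality, and any local slowdown of the twist binds [EK]. Speeding up the twist is studied in [BHK]; see [EF] for coils and [ES] for soft guides. The work closest to ours is that of Bruneau, Miranda, Parra and Popoff [BMPP]. They found that a weak bend moves the threshold resonance by a first-order term of indefinite sign, so that some weak bends bind and others do not. If this term is not identically zero, changing the sign of the curvature turns a repulsive bend into an attractive one. The contest between periodic twisting and bending is thus left undecided:

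- Does some bend always create a bound state, as it does for $\beta=0$?
- If not, can the twist withstand strong bends?
- Which quantity decides between the two effects?

Theorem 1 answers the first two questions. There is a periodically twisted tube in which *every* bend, up to a prescribed fraction of the largest admissible curvature, is repulsive. Since the straight tube has no Hardy inequality to spend, this is not a stability argument: the effect of curvature itself changes sign. To our knowledge no such Dirichlet tube was known. Theorems 2 and 3 address the third question.

The example is a thin coaxial tube with a finely rifled outer wall, defined as a nodal domain of an explicit solution. Bending compresses the grooves on the inner side of the bend and stretches them on the outer side. The energy of the grooves is convex in the stretching, and this gain can outweigh the usual geometric attraction. The main difficulty is to treat all curves at once, including those that oscillate faster than the grooves.

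Section 2 fixes the setting and Section 3 states the results. Section 4 describes the cross-section. The lower bound is proved in Section 5 and the existence of eigenvalues in Section 6. Section 7 contains comments, and the Appendix an inequality on the circle.

## 2. The tube and its quadratic form

### 2.1. The operator

Let $\gamma$ be a unit-speed $C^{1,1}$ curve with a relatively parallel normal frame $N_2,N_3$. Write $\ddot\gamma=\kappa_2N_2+\kappa_3N_3$ and $\boldsymbol\kappa=(\kappa_2,\kappa_3)$. Let $\mathsf R_\vartheta$ be the plane rotation by $\vartheta$. For a Lipschitz function $\vartheta(s)$, the tube is the image of $\mathbb R\times\omega$ under
$$(s,t)\mapsto\gamma(s)+\sum_{j=2,3}(\mathsf R_{\vartheta(s)}t)_jN_j(s).$$
Here $\omega$ is bounded and connected with $C^2$ boundary. We put $r_\omega=\sup_\omega|t|$ and assume $\|\boldsymbol\kappa\|_\infty r_\omega<1$.

Let $(r,\varphi)$ be polar coordinates for $t=(t_2,t_3)$, let $t^\perp=(-t_3,t_2)$, and let $\nabla$ be the gradient in $t$. Set
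$$k=\mathsf R_{-\vartheta}\boldsymbol\kappa,\qquad h=1-k\cdot t,\qquad D=\partial_s-\dot\vartheta\,\partial_\varphi .$$
The operator $H$ acts in $L^2(\mathbb R\times\omega,h\,ds\,dt)$ and has the form $\int h^{-1}|Dv|^2+h|\nabla v|^2$ on $H^1_0(\mathbb R\times\omega)$. It is the Dirichlet Laplacian of the tube when the map above is injective. We never use injectivity. In the notation of [BMPP], $\dot\vartheta=\beta+\varepsilon-\tau$.

### 2.2. The straight tube

Fix $\beta>0$. Let $\mathcal E_1=\mathcal E_1(\beta)$ be the lowest Dirichlet eigenvalue of $-\Delta-\beta^2\partial_\varphi^2$ in $\omega$, and let $\psi>0$ be its eigenfunction. If $k=0$ and $\dot\vartheta=\beta$, then $\sigma(H)=[\mathcal E_1,\infty)$ [EK]. Smooth compactly supported curvature does not change the essential spectrum [BMPP, §2.3]. Define
$$Q[v]=\int_{\mathbb R\times\omega}\big(h^{-1}|Dv|^2+h|\nabla v|^2-\mathcal E_1h|v|^2\big),\qquad \zeta=\beta\,\partial_\varphi\psi .$$
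It suffices to consider real $v$. From now on $\|\cdot\|$ is the norm of $L^2(\omega)$, and subscripts $s,r,\varphi$ denote derivatives.

We use the standard ground state substitution $v=\psi w$. Multiplying the equation for $\psi$ by $h\psi w^2$ and integrating by parts gives
$$\int_\omega h\big(|\nabla v|^2-\mathcal E_1v^2\big)=\int_\omega h\psi^2\big(|\nabla w|^2+\beta^2w_\varphi^2\big)-\|\beta v_\varphi\|^2+\mathcal L_k[v],\tag{1}$$
where
$$\mathcal L_k[v]=\int_\omega\Big(-\psi^2w\,k\cdot\nabla w+\beta(k\cdot t^\perp)\psi\zeta w^2+(k\cdot t)\beta^2v_\varphi^2\Big).$$

## 3. Main results

**Theorem 1.** *Let $\beta>0$, $0<a<1$ and $n_0\ge1$. There is a bounded connected cross-section $\omega$ with analytic boundary such that, for every curve and every twist with*
$$\|\boldsymbol\kappa\|_\infty r_\omega\le a,\qquad \beta\le\dot\vartheta\le n_0\beta,$$
*one has $H\ge\mathcal E_1(\beta)$. Unless $\boldsymbol\kappa=0$ and $\dot\vartheta=\beta$ almost everywhere, there is $c>0$, depending on the tube, such that*
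$$H-\mathcal E_1(\beta)\ge\frac{c}{1+s^2}.\tag{2}$$

The next theorem shows that twisting can win only in a bounded window of the scale-invariant quantity
$$\mathcal B(\omega,\beta)=\frac{\beta^2}{\|\psi\|^2}\int_\omega|t|^2|\partial_\varphi\psi|^2\,dt .$$
A *local bend* is a smooth curve whose curvature has compact support and is not identically zero. Its dilations are $\gamma_T(s)=T\gamma(s/T)$.

**Theorem 2.** *Let $\omega$ and $\beta>0$ be arbitrary, let $\dot\vartheta=\beta$, and suppose that*
$$\mathcal B(\omega,\beta)\notin\Big[\frac{3-\sqrt5}4,\frac{3+\sqrt5}4\Big].$$
*Then, for every local bend $\gamma$ and all large $T$, the tube about $\gamma_T$ has an eigenvalue below $\mathcal E_1$.*

We now define the cross-sections behind Theorem 1. Fix $B>0$. For a large integer $m$ put
$$d=m^{-1/2},\qquad \beta=m^{-1/8},\qquad L=m^{15/16}.$$
Let $\psi_0(r)$ be the normalized positive Dirichlet ground state of the annulus $1-d<r<1$, continued to $r>1$ by its differential equation. Let $\mathcal E$ be its eigenvalue, and let $\rho$ solve
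$$\rho''+\rho'/r=(m^2/r^2+\beta^2m^2-\mathcal E)\rho,\qquad \rho(1-d)=0,\quad\rho(1)=1 .$$
On $A_m=\{1-d<r<1+1/m\}$ set
$$\psi=\psi_0(r)+(2B/\pi)^{1/2}m^{-3/8}\rho(r)\cos m\varphi,\qquad \omega_m=\{t\in A_m:\psi(t)>0\}.\tag{3}$$
Then $(-\Delta-\beta^2\partial_\varphi^2)\psi=\mathcal E\psi$. Lemma 5 below shows that $\psi$ is the ground state of $\omega_m$, that $\mathcal E_1=\mathcal E$, and that $\mathcal B(\omega_m,\beta)\to B$.

**Theorem 3.** *Consider the cross-section $\omega_m$ with $\beta=m^{-1/8}$.*

*(i) Let $\frac14<B<\frac12$. There is $a\in(0,1)$ with the following property, and if $B\le\frac5{16}$ every $a\in(0,1)$ has it. For each $n_0\ge1$ there are $c,m_0>0$ such that, if $m\ge m_0$, $|k|\le a$ and $\dot\vartheta=\beta n(s)$ with $1\le n\le n_0$, then*
$$H-\mathcal E_1\ge c\,\big(|\xi|^2+n-1\big),\qquad \xi=\tfrac L2e^{-L|\cdot|}*k .\tag{4}$$
*Moreover, (2) holds unless $k=0$ and $n=1$ almost everywhere.*

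*(ii) Let $B<\frac14$ and $\dot\vartheta=\beta$. Every local bend with $\|\boldsymbol\kappa\|_\infty<1$ creates an eigenvalue below $\mathcal E_1$ for all large $m$.*

*(iii) Let $B>\frac12$ and $\dot\vartheta=\beta$. For every local bend $\gamma$ and every large $T$, the curve $\gamma_T$ creates an eigenvalue below $\mathcal E_1$ for all large $m$.*

Theorem 1 follows from (i) with $B=\frac5{16}$, since $r_{\omega_m}\ge1$ and a dilation turns $m^{-1/8}$ into any prescribed twist rate.

**Remark 4.** In (4), $\xi$ is the curvature vector averaged over the short length $1/L$. If $k$ is Lipschitz, then $|\xi-k|\le\|\dot k\|_\infty/L$. So (4) replaces the attractive potential $-\kappa^2/4$ by a repulsive potential of the same order.

## 4. The rifled cross-section

In Sections 4 and 5, $\omega=\omega_m$, $|k|\le a<1$ and $m\to\infty$. The positive constants $C,c$ and the quantities $o(1)$ may depend on $B,a,n_0$. They are uniform in $s,k,n,v$, and $C,c$ do not depend on $m$. In particular $c\le h\le C$.

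Write $\nu=(\cos\varphi,\sin\varphi)$. For functions on the circle, a prime denotes $d/d\varphi$, $\langle F\rangle$ is the mean, and $|F|_2^2=\langle F^2\rangle$. Norms $\|\cdot\|_{C^1}$ are taken on $A_m$. If $p$ is $2\pi/m$-periodic with mean zero, integration by parts gives
$$|\langle pF\rangle|\le Cm^{-1}\|p\|_\infty\langle|F'|\rangle.\tag{5}$$
This applies in particular to odd $2\pi/m$-periodic functions.

**Lemma 5.** *For large $m$ we have $\omega=\{1-d<r<R(\varphi)\}$. The function $R$ is analytic, even and $2\pi/m$-periodic, with $R-1=O(m^{-9/8})$ and $R'=O(m^{-1/8})$. In the coordinate $y=(R-r)/(R-1+d)\in(0,1)$,*
$$\psi=(1+o(1))(\pi d)^{-1/2}\sin\pi y,\qquad \psi^2dt=(1+o(1))\pi^{-1}\sin^2(\pi y)\,dy\,d\varphi\tag{6}$$
*uniformly. Furthermore $\zeta=-(2Bm/\pi)^{1/2}\rho\sin m\varphi$, $\|\zeta\|^2\to B$, and on $\omega$*
$$|\psi_r|\le Cm^{3/4},\quad|\zeta|\le Cm^{1/2}e^{-m|1-r|/2},\quad|\zeta_r|+|\zeta_\varphi|\le Cm^{3/2},\quad|\psi\zeta|\le Cm^{1/4}e^{-m|1-r|/4}.\tag{7}$$

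*Proof.* The equation for $\sqrt r\,\psi_0$ gives $\mathcal E=\pi^2m+O(1)$ and
$$\psi_0'=-\sqrt\pi\,m^{3/4}\big(\cos(\pi(1-r)/d)+o(1)\big)\quad\text{on }A_m.$$
The function $u=\sqrt r\,\rho$ satisfies $u''=m^2(1+o(1))u$, and $md\to\infty$. Comparison with hyperbolic sines gives
$$0\le\rho\le Ce^{-m|1-r|/2},\qquad |\rho'|\le Cm,\qquad \rho(1-\sigma/m)\to e^{-\sigma}$$
locally uniformly in $\sigma\ge-1$. Hence
$$\psi_r=\psi_0'+O(m^{5/8}),\qquad \psi_\varphi=O(m^{5/8}),\qquad \psi(1,\varphi)=O(m^{-3/8}).$$
It follows that $\psi>0$ for $1-d<r\le1-d/4$, and that $\psi_r\le-cm^{3/4}$ for $r\ge1-d/4$. The implicit function theorem gives the assertions on $R$.

Next, $\partial_y\psi=(\pi d)^{-1/2}(\pi\cos\pi y+o(1))$. Integrating from the nearer endpoint gives (6). The remaining statements follow from the bounds on $\rho$ and from $\psi\le Cm^{3/4}(R-r)$. ∎

For $v=\psi w$ with $w\in C^1(\overline\omega)$ put
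$$\mathfrak d=\mathfrak d[v]=\int_\omega\psi^2|\nabla w|^2,\qquad \|v\|_1^2=\|v\|^2+\mathfrak d .$$
A bar denotes the average across the annulus, $\overline F(\varphi)=2\int_0^1F\sin^2(\pi y)\,dy$. Let $N=\lfloor\log m\rfloor$. Let $\mathcal F$ be the Fejér mean on the circle, with multiplier $(1-|j|/N)_+$. We associate with $v$ the linear quantities
$$W=\mathcal F\overline w,\qquad P=\mathcal F\overline{w_r},\qquad f=\langle W\rangle,\qquad \chi=v-f\psi,\qquad e=\beta v_\varphi-\zeta W .$$

**Lemma 6.** *(a) The maps $v\mapsto W,P,f$ extend to $L^2(\omega)$, with $|W|_2\le C\|v\|$ and $|W'|_2+|P|_2\le Cm^{1/2}\|v\|$. Also $W[t_j\zeta]=0$ for $j=2,3$.*

*(b) We have $\|w-\overline w\|\le Cm^{-3/4}\mathfrak d^{1/2}$ and*
$$|\overline w\,'|_2+|W'|_2+|P|_2+|W-f|_2+\|\zeta(W-f)\|+\|\chi\|_1\le C\mathfrak d^{1/2},$$
$$\|\psi(w-W)\|+\|\zeta(w-W)\|+\|e\|\le o(1)\,\mathfrak d^{1/2}.$$

*(c) For every $F\in C^1$, $\ \big|\int_\omega F\zeta v\big|\le Cm^{-1}\|F\|_{C^1}\|v\|_1$.*

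*(d) If $W_1,W_2$ are trigonometric polynomials of degree at most $N$, then*
$$\Big|\int_\omega G\zeta^2W_1W_2-B\langle G(\nu)W_1W_2\rangle\Big|\le o(1)\|G\|_{C^1}|W_1|_2|W_2|_2 .$$

*Proof.* (a) By (6), $|w\sin\pi y|\le Cd^{1/2}|v|$. Integration by parts gives
$$\overline{w_r}=4\pi(R-1+d)^{-1}\int_0^1w\sin\pi y\cos\pi y\,dy.$$
Together with $|W'|_2\le N|W|_2$, this proves the bounds. Next, $\overline{t\zeta/\psi}$ is $\nu$ times an odd $2\pi/m$-periodic function. Its frequencies have modulus at least $m-1$, so $\mathcal F$ annihilates it.

(b) Let $\tilde\partial=\partial_\varphi+(1-y)R'\partial_r$ be the angular derivative at fixed $y$. Since $R'=o(1)$,
$$w_r^2+(\tilde\partial w)^2=(1+o(1))|\nabla w|^2,\qquad \overline w\,'=\overline{\tilde\partial w}.\tag{8}$$
Hardy's inequality at both endpoints gives $\int_0^1(w-\overline w)^2dy\le C\int_0^1w_y^2\sin^2(\pi y)\,dy$. Since $|w_y|\le Cd|w_r|$, this yields $\|w-\overline w\|^2\le Cd^3\mathfrak d$.

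By (6) and (8), $|\overline w\,'|_2+|\overline{w_r}|_2\le C\mathfrak d^{1/2}$. Hence $|\overline w-W|_2\le CN^{-1}\mathfrak d^{1/2}$. The other bounds now follow from the Poincaré inequality on the circle and from
$$\psi^2\le Cm^{1/2},\qquad \zeta^2\le Cm,\qquad \int(\psi^2+\zeta^2)\,dr\le C,\qquad e=\beta\psi w_\varphi+\zeta(w-W).$$

(c) Write $v=\psi(w-\overline w)+\psi\overline w$. For the first part use (b) and $\|\psi\zeta\|\le Cm^{-1/4}$. For the second, extend $\psi\zeta$ by zero to $A_m$. It is odd and $2\pi/m$-periodic on each circle, so we apply (5) and integrate in $r$ using (7).

(d) Replacing $G(t)$ by $G(\nu)$ costs $O(d)$. The function $\int\zeta^2r\,dr$ is bounded and $2\pi/m$-periodic, and its integral over $\varphi$ is $B+o(1)$. Replacing it by its mean costs $O(N/m)$ by (5). ∎

We now compare the terms of (1) with two forms on the circle:
$$\mathfrak m_k[v]=\big\langle(1-k\cdot\nu)(W'^2+P^2)\big\rangle,$$
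$$\mathcal L^0_k[v]=\big\langle-(k\cdot\nu)WP-(k\cdot\nu')WW'+B(k\cdot\nu)W^2\big\rangle .$$
Put $\mathcal R_k=\mathcal L_k-\mathcal L_k^0$ and $\Lambda=\beta m=m^{7/8}$. A quadratic form and its symmetric bilinear form are denoted by the same letter.

**Lemma 7.** *We have $\int_\omega h\psi^2|\nabla w|^2\ge\mathfrak m_k[v]-o(1)\mathfrak d$ and*
$$\big|\mathcal R_k[v]-2f\,\mathcal R_k(\psi,v)\big|\le o(1)\mathfrak d,$$
$$|\mathcal R_k(\psi,v)|\le o(1)|k|\,\mathfrak d^{1/2},\qquad|\mathcal R_k(\psi,v)|\le C\Lambda|k|\,\|v\| .$$

*Proof.* By (6), (8) and Jensen's inequality,
$$\int_\omega h\psi^2|\nabla w|^2\ge(1-o(1))\big\langle(1-k\cdot\nu)(\overline w\,'^2+\overline{w_r}^{\,2})\big\rangle .$$
Since $(\mathcal FF)^2\le\mathcal F(F^2)$ and $|\mathcal F\nu-\nu|=1/N$, the first claim follows.

Next we show that
$$|\mathcal R_k[v]|\le o(1)|k|\,\|v\|_1^2.\tag{9}$$
By (6), (8) and Lemma 6(b), the first term of $\mathcal L_k$ equals
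$$-\big\langle W\big((k\cdot\nu)\overline{w_r}+(k\cdot\nu')\overline w\,'\big)\big\rangle$$
up to such an error. We may replace $\overline{w_r}$ and $\overline w\,'$ by $P$ and $W'$, because $\mathcal F$ is symmetric and $|F-\mathcal FF|_2\le|F'|_2/N$. The second term of $\mathcal L_k$ is at most $C\beta|k|\|v\|_1^2$ in modulus. For the third, use $\beta v_\varphi=\zeta W+e$ and Lemma 6(b),(d). This proves (9).

The $m$-fold symmetry gives $\mathcal R_k[\psi]=0$. Therefore
$$\mathcal R_k(\psi,v)=\mathcal R_k(\psi,\chi),\qquad \mathcal R_k[v]=2f\mathcal R_k(\psi,v)+\mathcal R_k[\chi].$$
The next two claims follow from (9) and $\|\chi\|_1^2\le C\mathfrak d$.

Finally, integration by parts gives
$$\mathcal L_k(\psi,v)=\int_\omega\big(k\cdot\nabla\psi-\beta(k\cdot t)\zeta_\varphi\big)v .$$
Here $\|\nabla\psi\|\le Cm^{1/2}$ and $\|\zeta_\varphi\|\le Cm$. The term $\mathcal L_k^0(\psi,v)$ is bounded by Lemma 6(a). ∎

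## 5. Proof of Theorem 3(i) (repulsive bending)

Choose $a$ and $\theta$ as in Lemma 9 of the Appendix. Let $v\in C_c^\infty(\mathbb R\times\omega)$ be real, and apply the definitions of Section 4 at each $s$.

### 5.1. Splitting the curvature

The function $\xi$ in (4) solves $\xi-L^{-2}\ddot\xi=k$. Put $\alpha=-L^{-2}\dot\xi$ and $g=1-\xi\cdot t$. Then
$$k=\xi+\dot\alpha,\qquad h=g-\dot\alpha\cdot t,\qquad|\xi|\le a,\qquad|\alpha|\le1/L,\qquad|\dot\alpha|\le2 .$$
Define $K=Dv+(h/g)\zeta W$ and
$$\mathfrak n(s)=\|K\|^2+\mathfrak d+\big(|\xi|^2+L^2|\alpha|^2+n-1\big)f^2,\qquad\mathcal N=\int_{\mathbb R}\mathfrak n\,ds .$$
We will prove that
$$Q[v]\ge c\,\mathcal N.\tag{10}$$

Since $\|v\|_1^2\le C(f^2+\mathfrak d)$, we have
$$\big(|\xi|^2+L^2|\alpha|^2+n-1\big)\|v\|_1^2\le C\mathfrak n.\tag{11}$$
From $Dv=v_s-n(\zeta W+e)$ we obtain
$$v_s=K+ne+(n-1)\zeta W+g^{-1}(\dot\alpha\cdot t)\zeta W .$$
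By Lemma 6(b) and (11), this can be written as
$$v_s=(\dot\alpha\cdot t)\zeta f+J,\qquad\|J\|^2\le C\mathfrak n.\tag{12}$$
Lemma 6(a) now gives $W_s=W[J]$, so
$$\dot f^2+|W_s|_2^2\le C\mathfrak n.\tag{13}$$

The norm $\mathcal N$ does not control $\int|\dot\alpha|^2f^2$. It does control the products $\alpha_i\dot\alpha_j$, whose antisymmetric part represents the twist generated by a rapidly coiling curve. To see this we use the classical device of writing a boundary area as the integral of a Jacobian.

**Lemma 8.** *For $i,j\in\{2,3\}$, $\ \big|\int_{\mathbb R}\alpha_i\dot\alpha_jf^2\,ds\big|\le CL^{-1}\mathcal N$.*

*Proof.* Put $z=\alpha f$, so that $|z|^2\le L^{-2}\mathfrak n$. By (13) we have $\int|\alpha|^2|f\dot f|\le CL^{-2}\mathcal N$. It therefore suffices to estimate $\int z_i\dot z_j$.

Let $u=(z\cdot t)\zeta-\chi$. By (12), $u_s=(\alpha\cdot t)\zeta\dot f+\dot f\psi-J$, so $\|u_s\|^2\le C\mathfrak n$. For $0\le\sigma\le1/m$ define
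$$Z(s,\sigma)=\int_0^{2\pi}u(s,R(\varphi)-\sigma,\varphi)\,\sin(m\varphi)\,\nu\,d\varphi\in\mathbb R^2 .$$
Then $\int_0^{1/m}|Z_s|^2d\sigma\le C\mathfrak n$. Since $\chi$ vanishes on $\partial\omega$, the $m$-fold symmetry gives
$$Z(s,0)=c_mz,\qquad c_m=\frac12\int_0^{2\pi}R\,\zeta(R,\varphi)\sin m\varphi\,d\varphi .$$
By Lemma 5, $c\sqrt m\le|c_m|\le C\sqrt m$.

To estimate $Z_\sigma$, write
$$u_r=\partial_r\big((z\cdot t)\zeta\big)-\psi w_r-\psi_r(w-\overline w)-\psi_r(\overline w-f).$$
The first term is at most $Cm^{3/2}|z|$ in modulus. The next two have $L^2(\omega)$ norm at most $C\mathfrak d^{1/2}$. The last contributes at most $Cm^{-1/4}\mathfrak d^{1/2}$ to $|Z_\sigma|$, by (5), because $\psi_r(R-\sigma,\varphi)\sin m\varphi$ is odd and $2\pi/m$-periodic. Hence
$$\int_0^{1/m}|Z_\sigma|^2d\sigma\le C(m/L)^2\mathfrak n .$$
Since $m|Z(s,0)|^2\le C(m/L)^2\mathfrak n$, the function $Y=(1-m\sigma)Z$ satisfies the same bounds on its derivatives as $Z$. It vanishes at $\sigma=1/m$. Green's formula gives
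$$c_m^2\Big|\int z_i\dot z_j\,ds\Big|=\Big|\iint\big(\partial_sY_i\,\partial_\sigma Y_j-\partial_\sigma Y_i\,\partial_sY_j\big)\,d\sigma\,ds\Big|\le C\frac mL\,\mathcal N .$$
Dividing by $c_m^2$ proves the lemma. ∎

### 5.2. An identity for the form

By the definition of $K$,
$$h^{-1}(Dv)^2=h^{-1}K^2-2g^{-1}\zeta W\,Dv-hg^{-2}\zeta^2W^2 .$$
Add this to (1) and use $\beta v_\varphi=\zeta W+e$. We get $Q[v]=\int q\,ds$, where
$$q=\int_\omega h^{-1}K^2+\int_\omega h\psi^2\big(|\nabla w|^2+\beta^2w_\varphi^2\big)-\|e\|^2+\mathcal L_k[v]+I_1+I_2+I_3+I_4$$
and
$$I_1=\int_\omega(g^{-1}-1)\,\zeta W(\zeta W+2e),\qquad I_2=2(n-1)\int_\omega g^{-1}\zeta W(\zeta W+e),$$
$$I_3=\int_\omega g^{-2}(\dot\alpha\cdot t)\zeta^2W^2,\qquad I_4=-2\int_\omega g^{-1}\zeta Wv_s .$$
Keep the fraction $\theta$ of $\int h\psi^2|\nabla w|^2$ and apply Lemma 7 to the rest. For large $m$ this gives
$$q\ge c\big(\|K\|^2+\mathfrak d\big)+M_k[v]+I_1+I_2+I_3+I_4,\tag{14}$$
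where
$$M_k[v]=(1-\theta)\mathfrak m_k[v]+\mathcal L_k^0[v]+2f\mathcal R_k(\psi,v).$$
The form $M_k$ is affine in $k$. Thus $M_k=M_\xi+\sum_j\dot\alpha_jM^j$, with forms $M^j$ independent of $s$. By Lemmas 6 and 7,
$$|M^j(v,u)|\le C\Lambda\|v\|_1\|u\|\qquad(u\in L^2(\omega)).\tag{15}$$

### 5.3. Estimate of each term

*The averaged curvature.* Let $x=\xi\cdot\nu$. We claim that
$$I_1=B\big\langle\big((1-x)^{-1}-1\big)W^2\big\rangle+o(1)\mathfrak n .$$
The part containing $e$ is $o(1)\mathfrak n$ by Lemma 6(b) and (11). For the rest, write $g^{-1}-1=\xi\cdot t+G$ with $\|G\|_{C^1}\le C|\xi|^2$, and write $W=f+(W-f)$. The term $(\xi\cdot t)f^2$ contributes zero to both sides by symmetry. For every other term, the error in Lemma 6(d) is $o(1)\mathfrak n$.

Lemma 7 also gives $|f\mathcal R_\xi(\psi,v)|\le o(1)\mathfrak n$. Hence Lemma 9 and $\langle W^2\rangle\ge f^2$ imply
$$M_\xi[v]+I_1\ge c|\xi|^2f^2-o(1)\mathfrak n.\tag{16}$$

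*The oscillating curvature.* Integration by parts in $s$ gives
$$\int\dot\alpha_jM^j[v]\,ds=-2\int\alpha_jM^j(v,v_s)\,ds .$$
By (12),
$$M^j(v,v_s)=M^j(v,J)+\sum_i\dot\alpha_if\,M^j(\chi,t_i\zeta)+\sum_i\dot\alpha_if^2M^j(\psi,t_i\zeta).$$
After multiplication by $\alpha_j$, the first two terms are at most $C(\Lambda/L)\mathfrak n$ in modulus, by (11) and (15). In the last term $M^j(\psi,t_i\zeta)$ is a constant of size $O(\Lambda)$, so Lemma 8 applies. Since $\Lambda/L=m^{-1/16}$,
$$\Big|\int\sum_j\dot\alpha_jM^j[v]\,ds\Big|\le o(1)\mathcal N.\tag{17}$$

*The terms $I_2$ and $I_3$.* We have $2\zeta W(\zeta W+e)\ge\zeta^2W^2-e^2$. In $I_3$ we integrate by parts in $s$, using
$$\partial_sg^{-2}=-2L^2g^{-3}(\alpha\cdot t).$$
The term containing $W_s$ is at most $CL^{-1}\mathcal N$ in modulus, by (11) and (13). Therefore
$$\int(I_2+I_3)\,ds\ge S-o(1)\mathcal N,\tag{18}$$
where
$$S=\iint\Big(\frac{n-1}g+\frac{2L^2(\alpha\cdot t)^2}{g^3}\Big)\zeta^2W^2\,dt\,ds\ge0 .$$
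By symmetry, $\int_\omega(\alpha\cdot t)^2\zeta^2=\frac12|\alpha|^2\int_\omega|t|^2\zeta^2$. Since $\|\zeta(W-f)\|^2\le C\mathfrak d$, it follows that
$$S\ge c\int\big(n-1+L^2|\alpha|^2\big)f^2\,ds-C\int\mathfrak d\,ds.\tag{19}$$

*The term $I_4$.* Integration by parts gives $\int I_4\,ds=2\iint F\zeta v$, where
$$F=g^{-1}W_s+g^{-2}(\dot\xi\cdot t)W .$$
Let $F_0=W_s+(\dot\xi\cdot t)W$. Its angular degree is at most $N$, while $\psi\zeta$, extended by zero, has only frequencies in $m\mathbb Z\setminus\{0\}$. Thus $\int_\omega F_0\zeta\psi=0$, and
$$\int_\omega F\zeta v=\int_\omega F_0\zeta\chi+\int_\omega(F-F_0)\zeta v .$$
By (11), (13) and $|\dot\xi|=L^2|\alpha|$,
$$\|F_0\|_{C^1}\le CN^2L\,\mathfrak n^{1/2},\qquad\|F-F_0\|_{C^1}\le CN^2L|\xi|\,\mathfrak n^{1/2}.$$
Lemma 6(c) now gives
$$\Big|\int I_4\,ds\Big|\le CN^2\frac Lm\,\mathcal N=o(1)\mathcal N.\tag{20}$$

### 5.4. Conclusion

Combining (14), (16), (17), (18) and (20), we obtain
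$$Q[v]\ge c\int\big(\|K\|^2+\mathfrak d+|\xi|^2f^2\big)\,ds+S-o(1)\mathcal N .$$
Since $S\ge0$, we may replace $S$ by a small fixed multiple of the right side of (19). This proves (10) for large $m$. Inequality (4) follows from (10) and (11), by density.

Finally, put $V=|\xi|^2+n-1$. By (10) and (13),
$$Q[v]\ge c\int\big(\dot f^2+Vf^2+\mathfrak d\big)\,ds .$$
If $\xi=0$ identically, then $k=\xi-L^{-2}\ddot\xi=0$. So $V\ge0$ is nonzero unless $k=0$ and $n=1$ almost everywhere. For nonzero $V$, the one-dimensional Hardy inequality gives
$$\int(\dot f^2+Vf^2)\,ds\ge c_V\int\frac{f^2}{1+s^2}\,ds,\qquad c_V>0.$$
Since $\|v\|^2\le C(f^2+\mathfrak d)$, this proves (2). ∎

## 6. Proof of Theorems 2 and 3(ii), (iii) (attractive bending)

Here $\dot\vartheta=\beta$ and $k$ is smooth with compact support. It suffices to find $v$ with $Q[v]<0$. As in [GJ], we deform the ground state on the bend and cut it off slowly.

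Let $w$ be smooth on $\mathbb R\times\overline\omega$ and compactly supported in $s$. Use (1) and $D(\psi w)=\psi Dw-\zeta w$, and add the vanishing integral $\iint\psi\zeta\,\partial_s(hw^2)$. This gives
$$\begin{aligned}Q[\psi w]=\iint\Big[&\psi^2\big(h^{-1}(Dw)^2+h|\nabla w|^2-w\,k\cdot\nabla w\big)+(h^{-1}-h)\zeta^2w^2\\&+\psi\zeta\big(D(hw^2)-h^{-1}D(w^2)\big)\Big]\,dt\,ds.\end{aligned}\tag{21}$$
If $w$ equals $1$ outside the bend, a cutoff on a long scale $\ell$ changes the right side by $O(1/\ell)$. We may therefore use such functions directly.

*Proof of Theorem 2.* Normalize $\|\psi\|=1$. For the curve $\gamma_T$,
$$x:=k\cdot t=T^{-1}\boldsymbol\kappa(s/T)\cdot\mathsf R_{\vartheta(s)}t,\qquad Dx=T^{-2}\dot{\boldsymbol\kappa}(s/T)\cdot\mathsf R_{\vartheta(s)}t .$$
Take $w=1+\lambda x$ with $\lambda\in\mathbb R$. The integrand of (21) is supported in an $s$-interval of length $O(T)$, where it equals
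$$(\lambda^2-\lambda)|k|^2\psi^2+\big(2x+(1+4\lambda)x^2\big)\zeta^2-\psi\zeta\,Dx+O(T^{-3})(\psi^2+\zeta^2).$$
The terms linear in $x$ or $Dx$ oscillate in $s$ with frequency $\beta$. The integral $\int_\omega x^2\zeta^2$ equals $\frac12\mathcal B|k|^2$ plus a term oscillating with frequency $2\beta$. Integration by parts in $s$ shows that the oscillating terms contribute $O(T^{-2})$. Hence
$$Q[\psi w]=T^{-1}\Big(\lambda^2-\lambda+\tfrac12(1+4\lambda)\mathcal B\Big)\int|\boldsymbol\kappa|^2ds+O(T^{-2}).$$
For $\lambda=\frac12-\mathcal B$ the bracket equals $-(\mathcal B^2-\frac32\mathcal B+\frac14)$. This is negative under the hypothesis. ∎

*Proof of Theorem 3(ii), (iii).* Fix the curve and let $m\to\infty$. Rotating the frame, we may assume $\vartheta(0)=0$. Then $\beta\to0$ and $k\to\boldsymbol\kappa$ in $C^1$. By Lemma 5, the measures $\psi^2dt$ and $\zeta^2dt$ converge weakly to $d\varphi/2\pi$ and $B\,d\varphi/2\pi$ on the unit circle, and $\int_\omega|\psi\zeta|\to0$.

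Put $x=\boldsymbol\kappa\cdot\nu$, $g=1-x$ and $b=4B-1$. Take
$$w=W(s,\varphi)\Big(1+(r-1)\frac{x}{2g}\Big).$$
By (21) and identity (23) below,
$$Q[\psi w]\longrightarrow\int\Big\langle g^{-1}W_s^2+gW'^2+\frac b4(g^{-1}-g)W^2\Big\rangle ds.\tag{22}$$

If $b<0$, take $W=1$. The limit is negative, because $\langle g^{-1}-g\rangle=\langle x^2/g\rangle>0$ wherever the curvature is nonzero.

If $b>1$, use the curve $\gamma_T$ and take $W=1-\frac b2x$. The limit equals
$$T^{-1}\frac{b(1-b)}8\int|\boldsymbol\kappa|^2ds+O(T^{-2}),$$
which is negative for large $T$. ∎

## 7. Discussion

### 7.1. The threshold resonance

Consider the family $H_\delta$ of [BMPP], with curvature $\delta\kappa$, torsion $\delta\tau$ and extra twist $\delta\varepsilon$. These functions are $C^2$ and decay exponentially together with their first two derivatives. Theorem 1 of [BMPP] states that, for small $\delta$ and a suitable exponential weight $\eta$, the function $z\mapsto\eta(H_\delta-\mathcal E_1-z^2)^{-1}\eta$ continues meromorphically near $0$. It has exactly one pole there, which is purely imaginary.

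Take the cross-section of our Theorem 1 with $n_0>1$, and suppose that $\kappa\not\equiv0$ and $\varepsilon\ge\tau$. By (2), the weighted resolvent is bounded on $z\in i(0,\infty)$. The pole therefore lies strictly below the real axis: it is an antibound state for every shape of the bend.

### 7.2. Too little and too much twisting

Using $\psi$ as a test function for $\mathcal E_1(\beta/2)$ gives
$$\mathcal B(\omega,\beta)\le\tfrac43r_\omega^2\big(\mathcal E_1(\beta)-\mathcal E_1(\beta/2)\big).$$
Hence $\mathcal B\to0$ as $\beta\to0$. If $\omega$ contains a disc or an annulus centred at the origin, then $\mathcal E_1$ is increasing and bounded, so $\mathcal B\to0$ also as $\beta\to\infty$.

By Theorem 2, gentle bends of such a tube bind for both slow and fast twisting. This applies to the cross-section of Theorem 1. As its twist rate increases, curvature-induced bound states are first present, then disappear for all admissible curves, and then return.

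### 7.3. The mechanism and the limits of the result

For $B=0$, the form (22) is the usual Hamiltonian of a particle confined to the surface of a bent round tube, with the geometric potential of [dC], shifted by its threshold. The grooves add the potential $B(g^{-2}-1)$. Its convexity cancels the geometric attraction exactly at $B=\frac14$. Beyond $B=\frac12$, the particle gains more by moving to the outer side of the bend than the convexity costs.

Our cross-section is doubly connected and depends on $a$ and $n_0$. We do not know whether a simply connected or convex cross-section can be bend-proof, or whether $a=1$ can be reached. For a general cross-section with $\mathcal B$ inside the window of Theorem 2, we do not decide which effect wins.

## Appendix. An inequality on the circle

For $|\xi|<1$ put $x=\xi\cdot\nu$ and $g=1-x$. Then $x''=-x$ and $x^2+x'^2=|\xi|^2$. For $W\in H^1$ and $P\in L^2$ on the circle, define
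$$\mathfrak q=\big\langle g(W'^2+P^2)-xWP-x'WW'+B(g^{-1}-g)W^2\big\rangle .$$
In the notation of Section 4, $\mathfrak q=\mathfrak m_\xi+\mathcal L^0_\xi+B\langle(g^{-1}-1)W^2\rangle$.

Let $b=4B-1$. Complete the square in $P$ and integrate $x'WW'$ by parts. Since $g^{-1}-g=2x+x^2/g$, we obtain
$$\mathfrak q=\Big\langle g\Big(P-\frac{xW}{2g}\Big)^2+gW'^2+\frac b4(g^{-1}-g)W^2\Big\rangle.\tag{23}$$

**Lemma 9.** *If $0<b<1$, there are $a,\theta\in(0,1)$ and $c>0$ such that*
$$\mathfrak q-\theta\big\langle g(W'^2+P^2)\big\rangle\ge c|\xi|^2\langle W^2\rangle\qquad\text{for }|\xi|\le a .$$
*If $0<b\le\frac14$, any $a\in(0,1)$ can be taken.*

*Proof.* For $\lambda>0$ let $U=-x'(b/2+\lambda x)$. Then
$$\langle gW'^2\rangle=\big\langle g(W'-UW/g)^2-(U'+U^2/g)W^2\big\rangle,$$
so (23) becomes
$$\mathfrak q=\Big\langle g\Big(P-\frac{xW}{2g}\Big)^2+g\Big(W'-\frac{UW}g\Big)^2+\mathcal VW^2\Big\rangle,$$
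where
$$\mathcal V=x^2\Big(\frac b{4g}-\lambda\Big)+x'^2\Big(\lambda-\frac{(b/2+\lambda x)^2}g\Big).$$
It suffices to prove that $\mathcal V\ge c|\xi|^2$. Indeed, since $|x|+|U|\le C|\xi|$, this also gives $\langle g(W'^2+P^2)\rangle\le C\mathfrak q$, and we take $\theta$ small.

If $0<b<1$, choose $b^2/4<\lambda<b/4$. Both brackets in $\mathcal V$ are positive at $x=0$, hence uniformly positive for small $a$.

If $0<b\le\frac14$, choose $\lambda=b/8$. Then
$$\frac{8g}b\mathcal V=x^2(1+x)+x'^2\Big(1-x-2b\big(1+\tfrac x4\big)^2\Big)\ge x^2(1+x)+x'^2\,\Gamma(x),$$
where $\Gamma(x)=\frac12-\frac54x-\frac1{32}x^2$.

For $-a\le x\le\frac13$ we have $1+x\ge1-a$ and $\Gamma\ge\frac5{96}$, which gives the bound.

For $x\ge\frac13$ we use $x'^2\le1$. If $\Gamma\ge0$, the right side is at least $\frac19$. If $\Gamma<0$, it is at least
$$x^2(1+x)+\Gamma(x)\ge x^2-\tfrac54x+\tfrac12\ge\tfrac7{64}.$$
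Since $|\xi|<1$ and $g\le2$, the bound follows in both cases. ∎

## References

[BE] F. L. Bakharev, P. Exner, Geometrically induced spectral effects in tubes with a mixed Dirichlet–Neumann boundary, *Rep. Math. Phys.* 81 (2018), 213–231.

[BHK] P. Briet, H. Hammedi, D. Krejčiřík, Hardy inequalities in globally twisted waveguides, *Lett. Math. Phys.* 105 (2015), 939–958.

[BMPP] V. Bruneau, P. Miranda, D. Parra, N. Popoff, Eigenvalue and resonance asymptotics in perturbed periodically twisted tubes: twisting versus bending, arXiv:1903.10599.

[CDFK] B. Chenaud, P. Duclos, P. Freitas, D. Krejčiřík, Geometrically induced discrete spectrum in curved tubes, *Differential Geom. Appl.* 23 (2005), 95–105.

[dC] R. C. T. da Costa, Quantum mechanics of a constrained particle, *Phys. Rev. A* 23 (1981), 1982–1987.

[DE] P. Duclos, P. Exner, Curvature-induced bound states in quantum waveguides in two and three dimensions, *Rev. Math. Phys.* 7 (1995), 73–102.

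[EKK] T. Ekholm, H. Kovařík, D. Krejčiřík, A Hardy inequality in twisted waveguides, *Arch. Ration. Mech. Anal.* 188 (2008), 245–264.

[EF] P. Exner, M. Fraas, A remark on helical waveguides, arXiv:0704.2770.

[EK] P. Exner, H. Kovařík, Spectrum of the Schrödinger operator in a perturbed periodically twisted tube, *Lett. Math. Phys.* 73 (2005), 183–192.

[ES] P. Exner, D. Spitzkopf, Spectral properties of twisted soft waveguides, arXiv:2611.06558.

[FK] P. Freitas, D. Krejčiřík, Waveguides with combined Dirichlet and Robin boundary conditions, arXiv:math-ph/0701075.

[GJ] J. Goldstone, R. L. Jaffe, Bound states in twisting tubes, *Phys. Rev. B* 45 (1992), 14100–14107.

[G] V. V. Grushin, Asymptotic behavior of the eigenvalues of the Schrödinger operator with transversal potential in a weakly curved infinite cylinder, *Math. Notes* 77 (2005), 606–613.

[K] D. Krejčiřík, Twisting versus bending in quantum waveguides, *Proc. Sympos. Pure Math.* 77 (2008), 617–637.
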